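\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\mc}{\mathbb C}
\newcommand{\mpp}{\mathbb P}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\td}{td}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Quasiminimality of integrals of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Zilber's quasiminimality conjecture for the elliptic integral of the second kind without complex multiplication, and for normalized abelian integrals of the second kind on every curve. The main step is the corresponding Nullstellensatz, which we establish on the universal vector extension of an arbitrary abelian variety.
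\end{abstract}

\maketitle

\section{Introduction}
An expansion of the complex field is \emph{quasiminimal} if every subset of $\mc$ definable in it, with parameters, is countable or cocountable. Zilber \cite{Z1} conjectured that the exponential function gives such an expansion. He also conjectured a Nullstellensatz \cite{Z2}, according to which a system of exponential polynomial equations has a solution unless there is an algebraic reason why it should not. Bays and Kirby \cite{BK} showed that the second conjecture implies the first. The Nullstellensatz is known when the arguments of the exponentials satisfy no algebraic relation \cite{BM}, lie on a curve \cite{MM}, or are subject only to linear equations and appear nowhere else \cite{G1}. There are results of the same type for abelian varieties \cite{AKM} \cite{G2}, and Aslanyan \cite{As} has recently settled the version for the $j$-function.

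Few analytic expansions of $\mc$ are known to be quasiminimal. They include the exponential blurred by a dense group \cite{K1}, the complex powers \cite{GK}, and generic entire functions \cite{Dm}. On the other hand, Dembner \cite{De} has constructed an entire function for which quasiminimality fails. Zilber's conjecture concerns the graph of the integral $\int dx/x$, and it is natural to ask the same question for other abelian integrals. Kirby \cite[\S 2]{K2} states the conjecture for the exponential maps of all commutative algebraic groups, which covers these integrals. The difficulty is that the periods may be discrete, so that an approximate solution need not be close to an exact one.

In this paper, we settle the question for integrals of the second kind, under a normalization of the periods that is not needed when the Jacobian has only the trivial endomorphisms. For instance, the curve $\{(\wp(z),\zeta(z))\}$ gives a quasiminimal expansion of $\mc$ for every lattice without complex multiplication. We deduce this from a Nullstellensatz in any number of unknowns, which holds for every abelian variety. The proof takes place on the universal vector extension and depends on the fact that this extension does not split. It does not apply to integrals of the first or third kind, and in particular it does not prove Zilber's original conjecture. Earlier work on these extensions, such as \cite{CMZ} \cite{JS} \cite{PT}, bounds intersections from above, whereas our task is to show that intersections exist.

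\section{Background}
Let $A=\mc^g/\Lambda$ be an abelian variety. We embed $\Lambda$ in $\mc^{2g}$ by $\gamma\mapsto(\gamma,\bar\gamma)$, so that a $\mz$-basis of $\Lambda$ becomes a $\mc$-basis of $\mc^{2g}$. The \emph{universal vector extension} of $A$ is the algebraic group
\begin{equation}
G=G_A=\mc^{2g}/\Lambda ;
\end{equation}
see \cite[\S 5]{Bo}. We write its points as $[z,y]$, and let $\pi:G\to A$ be the projection to the first coordinate. As a complex Lie group, $G$ is isomorphic to $(\mc^\times)^{2g}$. It therefore has no compact subvariety of positive dimension and no nonzero homomorphism to $\mc$.

A homomorphism of abelian varieties with matrix $M$ induces the algebraic homomorphism $[z,y]\mapsto[Mz,\overline{M}y]$. For an abelian subvariety $B\subset A$ we obtain an exact sequence
\[
0\to G_B\to G_A\to G_{A/B}\to 0 .
\]
For an irreducible algebraic subvariety $W\subset G$, let $W/B$ be the Zariski closure of its image in $G_{A/B}$. We call $W$ \emph{rotund} if
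\begin{equation}
\label{eq:rotund}
\dim W/B\geq \dim A/B \qquad\text{for every abelian subvariety } B\subset A .
\end{equation}

A \emph{complement} is a subspace $\mathfrak h=\{y=\phi z\}$ of $\mc^{2g}$, where $\phi$ is a $g\times g$ matrix. It determines a homomorphism and an analytic subgroup
\begin{equation}
e(z)=[z,\phi z],\qquad \Gamma=e(\mc^g)\subset G .
\end{equation}

Suppose for example that $g=1$. The quasi-periods of the Weierstrass zeta function have the form
\begin{equation}
\label{eq:quasiperiods}
\eta(\gamma)=\zeta(z+\gamma)-\zeta(z)=s\gamma+\kappa\bar\gamma ,
\end{equation}
and $\kappa\neq0$ by Legendre's relation. The functions $\wp(z)$, $\wp'(z)$ and $\zeta(z)-sz-\kappa y$ generate the function field of $G$. For $\phi=-s/\kappa$, the subgroup $\Gamma$ is the curve $(\wp(z),\wp'(z),\zeta(z))$. This is the graph of the elliptic integral of the second kind.

\section{Some systems involving the Weierstrass zeta function}
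Consider first the equation $\zeta(z)=\wp(z)$. Putting $z=\gamma+\varepsilon$ with $\gamma\in\Lambda$, it becomes
\[
\eta(\gamma)+\varepsilon^{-1}=\varepsilon^{-2}+O(\varepsilon^2).
\]
Whenever $\eta(\gamma)$ is large there are two solutions near $\gamma$, with $\varepsilon\approx\pm\eta(\gamma)^{-1/2}$.

Next consider the system
\[
\zeta(z_2)=\zeta(z_1)^2,\qquad \wp(z_1)+\wp(z_2)=1,
\]
and put $z_j=\gamma_j+\varepsilon_j$. If the $z_j$ stay away from the poles, then $\eta(\gamma_2)$ must be close to $\eta(\gamma_1)^2$, which rules out most pairs $(\gamma_1,\gamma_2)$. A formal expansion nevertheless finds solutions for a typical large pair, with $\varepsilon_1\approx-1/\eta(\gamma_1)$ and $\varepsilon_2\approx\pm i\varepsilon_1$. The poles of $\zeta$ make up the difference.

Finally, the addition formulas make
\[
\wp(z_1-z_2)=a,\qquad \zeta(z_1-z_2)=b
\]
a system of the same type. For fixed $a$ it is solvable for only countably many $b$. Here \eqref{eq:rotund} fails when $B$ is the diagonal.

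We shall show that every rotund system behaves like the first two.

\begin{mytheo}
\label{thm:null}
Let $A$ be an abelian variety, $\mathfrak h$ a complement, and $W\subset G_A$ a rotund subvariety. Then $W\cap\Gamma$ is Zariski dense in $W$.
\end{mytheo}

The hypothesis cannot be weakened. If $\phi=0$ and \eqref{eq:rotund} fails, then a dimension count in $G_{A/B}$ shows that almost every translate of $W$ misses $\Gamma$. In Theorem \ref{thm:moving} we locate solutions, and we allow the coefficients of the equations to depend on $z$.

\begin{mytheo}
\label{thm:qm}
Let $\theta$ be a meromorphic differential without residues on a smooth projective curve with Jacobian $J$. Suppose that either
\begin{enumerate}
\item[(i)] the periods of $\theta$ are those of an antiholomorphic differential, or
\item[(ii)] $\operatorname{End}(J)=\mz$, and the periods of $\theta$ are not those of a holomorphic differential.
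\end{enumerate}
Then the complex field, expanded by the graph of the multivalued function $\int\theta$, is quasiminimal.
\end{mytheo}

By \eqref{eq:quasiperiods}, part (ii) applies to $\{(\wp(z),\zeta(z))\}$ when there is no complex multiplication. Part (i) applies to $\{(\wp(z),\zeta(z)-sz)\}$ for every lattice. Theorem \ref{thm:qm2} treats countably many integrals at once.

\section{The cone at infinity}
Our main tool is the degeneration of $G$ to the split extension $A\times\mc^g$, familiar from the theory of $\lambda$-connections. Let $\mathcal E$ be the quotient of $\mc^g\times\mc^g\times\mc$ by the action
\[
(z,y,\lambda)\mapsto(z+\gamma,\;y+\lambda\bar\gamma,\;\lambda),\qquad\gamma\in\Lambda .
\]
It is an algebraic vector bundle over $A$. The hypersurface $\lambda=1$ is $G$, and the hypersurface $\lambda=0$ is $A\times\mc^g$. The function
\begin{equation}
t=y-\lambda\bar z
\end{equation}
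is well defined on $\mathcal E$, and $(\pi,t,\lambda)$ is a diffeomorphism onto $A\times\mc^g\times\mc$. In particular $(t,\lambda)$ is proper. Note that $t$ is holomorphic on $\lambda=0$ but not on $G$.

Let $W\subset G$ be irreducible of dimension $m$. The closure $\mathcal W$ of $\bigcup_{\lambda\neq0}\lambda W$ in $\mathcal E$ is an irreducible variety of dimension $m+1$. Put
\begin{equation}
W_0=\mathcal W\cap\{\lambda=0\},\qquad Y=t(W_0),\qquad \nu=\nu(W)=\dim Y .
\end{equation}
Then $W_0$ has pure dimension $m$, and $Y\subset\mc^g$ is an algebraic cone. By the Poincar\'e--Lelong formula, integration over $\lambda W$ converges as $\lambda\to0$ to integration over $W_0$, with positive multiplicities on its components. Integrals over $W_0$ and its fibres will include these multiplicities.

\begin{mytheo}
\label{thm:cone}
We have
\begin{equation}
\nu(W)=\min_B\,\big(\dim W/B+\dim B\big),
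\end{equation}
where $B$ runs over the abelian subvarieties of $A$. In particular, $Y=\mc^g$ if and only if $W$ is rotund.
\end{mytheo}

This is similar in spirit to the description by Weissauer \cite{We} and Schnell \cite{S} of simple holonomic $\mathcal D$-modules of Euler characteristic zero on abelian varieties. Through the Fourier--Mukai transform \cite{R}, Lemma \ref{lemma:stokes} below is related to the involutivity of characteristic varieties \cite{Ga}. Our proofs do not use these results.

We compactify $G$ by the bundle $\overline G$ of lines in $\mathcal E$. Its boundary is the divisor $D=A\times\mpp^{g-1}$, and $\mathcal O(-D)$ is the tautological line bundle. The restriction of $D$ to itself is the hyperplane class of $\mpp^{g-1}$, so $D$ is nef. Translations of $G$ extend to $\overline G$ and preserve $D$.

The intersection $\overline W\cap D$ is the projectivization of $W_0$, and its image in $\mpp^{g-1}$ is $\mpp Y$. If $\nu=0$, then $W$ is compact and so is a point. Fix an ample class $\omega$ on $A$, which we also regard as a translation invariant K\"ahler form. Cutting $\mpp Y$ by general hyperplanes gives
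\begin{equation}
\label{eq:positive}
\overline W\cdot D^{\nu}\omega^{m-\nu}>0 .
\end{equation}

In the next two lemmas we assume $0<\nu<\min(m,g)$. Let $Y_1$ be a component of $Y$ of dimension $\nu$, let $y_0$ be a general point of $Y_1$, and let $F\subset A$ be the fibre of $W_0$ over $y_0$. It has pure dimension $m-\nu\geq1$.

\begin{mylemma}
\label{lemma:stokes}
There is an abelian subvariety $B\neq A$ such that $F$ has finite image in $A/B$.
\end{mylemma}

\begin{proof}
Write $t'=(t_1,\dots,t_\nu)$ and $t''=(t_{\nu+1},\dots,t_g)$. After a linear change of coordinates, $Y$ is given near $y_0$ by $t''=f(t')$, where $f$ is holomorphic and $df=0$ at $y_0$. Take cutoff functions $\chi$ and $\rho$ with small supports, where $\rho=1$ near $0$, and set
\[
\Xi=\chi(t')\,\rho\big(t''-f(t')\big)\;d\bar t_1\wedge\dots\wedge d\bar t_\nu\wedge dz_{\nu+1}\wedge\omega^{m-\nu-1}.
\]
The compact set on which $t'\in\operatorname{supp}\chi$ and $t''-f(t')\in\operatorname{supp}d\rho$ is disjoint from $Y$. By properness it is disjoint from $t(\lambda W)$ for small $\lambda$. For such $\lambda$, the form $dt_1\wedge\dots\wedge dt_\nu\wedge\Xi$ is closed and compactly supported on $\lambda W$. Stokes' theorem gives
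\begin{equation}
\label{eq:stokes}
\int_{\lambda W}dt_1\wedge\dots\wedge dt_{\nu+1}\wedge\Xi=0 .
\end{equation}

On $\lambda W$ we have $dy_j=dt_j+\lambda\,d\bar z_j$. The form $dy_1\wedge\dots\wedge dy_{\nu+1}\wedge dz_{\nu+1}\wedge\omega^{m-\nu-1}$ has holomorphic degree $m+1$, so it vanishes on $\lambda W$. Thus
\begin{equation}
\label{eq:type}
\int_{\lambda W}(dt_1+\lambda\,d\bar z_1)\wedge\dots\wedge(dt_{\nu+1}+\lambda\,d\bar z_{\nu+1})\wedge\Xi=0 .
\end{equation}
Subtract \eqref{eq:stokes} from \eqref{eq:type} and divide by $\lambda$. The resulting integrand is a smooth form on $\mathcal E$, so we may let $\lambda\to0$. On the relevant part of $W_0$ we have $t_{\nu+1}=f_{\nu+1}(t')$, and the limit is
\[
\int_{W_0}dt_1\wedge\dots\wedge dt_\nu\wedge\Big(d\bar z_{\nu+1}-\sum_{j\leq\nu}\frac{\partial f_{\nu+1}}{\partial t_j}\,d\bar z_j\Big)\wedge\Xi=0 .
\]

We integrate first along the fibres of $W_0\to Y$, which near $y_0$ all have the same homology class in $A$. Letting $\chi$ concentrate at $y_0$, we obtain
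\[
\int_F i\,dz_{\nu+1}\wedge d\bar z_{\nu+1}\wedge\omega^{m-\nu-1}=0 .
\]
Hence $dz_{\nu+1}$ vanishes on each component $F_i$ of $F$. It then vanishes on the abelian subvariety $B$ generated by the sets $F_i-F_i$, so $B\neq A$.
\end{proof}

So far $B$ depends on the component $Y_1$. We next show that the same $B$ controls the whole boundary. The argument is modelled on Zariski's lemma for the fibres of a fibred surface.

\begin{mylemma}
\label{lemma:hodge}
Let $\beta$ be the pullback of an ample class on $A/B$. Then
\[
\overline W\cdot(D+\beta)^k\omega^{m-k}=0\qquad\text{for }\nu<k\leq m .
\]
\end{mylemma}

\begin{proof}
Pull all classes back to a resolution $\widetilde W$ of $\overline W$, and define a bilinear form on its real divisor classes by
\[
q(u,v)=u\cdot v\cdot D^{\nu-1}\omega^{m-\nu-1}.
\]
Since $D$ and $\omega$ are limits of ample classes, the Hodge index theorem shows that $q$ has at most one positive eigenvalue.

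Write $D=D_1+D_2$ on $\widetilde W$, where $D_1$ collects the components that map onto $\mpp Y_1$. As $\dim\mpp Y=\nu-1$, we have $q(D,D)=q(D_1,D)=0$. The set $D_1\cap D_2$ lies over a proper subvariety of $\mpp Y_1$, so $q(D_1,D_2)=0$, and therefore $q(D_1,D_1)=0$. The pushforward of $D_1\cdot D^{\nu-1}$ to $A$ has the class of a positive combination of the components of $F$. Consequently
\[
q(D_1,\omega)>0,\qquad q(D_1,\beta)=0 .
\]

Choose $c$ so that $v=D-cD_1$ satisfies $q(v,\omega)=0$. Then $q(v,v)=0$ and $v$ is orthogonal to $D+\omega$. By \eqref{eq:positive}, $q(D+\omega,D+\omega)>0$, so $q$ is negative semidefinite on the orthogonal complement of $D+\omega$. It follows that $v$ is orthogonal to every class. In particular $q(D,\beta)=c\,q(D_1,\beta)=0$. We have shown that
\begin{equation}
\label{eq:twozeros}
D^{\nu+1}\omega^{m-\nu-1}=D^{\nu}\beta\,\omega^{m-\nu-1}=0 .
\end{equation}

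Let $\mathcal J$ be the set of triples $(i,j,l)$ with sum $m$ and $D^i\beta^j\omega^l>0$. Br\"and\'en and Huh \cite[Theorems 2.25 and 4.6]{BH} showed that for nef classes on an irreducible projective variety, this set has the following exchange property. If $a,b\in\mathcal J$ and $a_r>b_r$, then there is an $s$ with $a_s<b_s$ such that lowering $a_r$ by one and raising $a_s$ by one gives an element of $\mathcal J$. Now $(\nu,0,m-\nu)\in\mathcal J$ by \eqref{eq:positive}. If some element of $\mathcal J$ had $l<m-\nu$, an exchange would contradict \eqref{eq:twozeros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The projection $\mathcal E_A\to\mathcal E_{A/B}$ sends $W_0$ into $(W/B)_0$. This gives $\nu\leq\dim W/B+\dim B$ for every $B$.

We prove by induction on $g$ that equality holds for some $B$. If $\nu=m$ take $B=0$, and if $\nu=g$ take $B=A$. Otherwise $0<\nu<\min(m,g)$. Let $B$ be given by Lemma \ref{lemma:stokes}, and put $k=\dim W/B$.

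Let $W'$ be a component of a very general fibre of $W\to W/B$. We regard it, after translation, as a subvariety of $G_B$, and put $\nu'=\nu(W')$. There are only countably many abelian subvarieties $B'\subset B$, so we may assume that $\dim W'/B'=\dim W/B'-k$ for all of them. By induction, some $B'$ satisfies
\[
k+\nu'=\dim W/B'+\dim B' .
\]
It remains to show that $k+\nu'\leq\nu$.

Choose $\widetilde W$ so that its map to $\overline G_{A/B}$ is a morphism, and let $D'$ be the pullback of the boundary divisor of $\overline G_{A/B}$. The projection $\mathcal E_A\to\mathcal E_{A/B}$ induces a nonzero map $\mathcal O(-D)\to\mathcal O(-D')$, so the class $D-D'$ is effective. If $\beta$ is sufficiently ample, then $D'+\beta$ is the pullback of an ample class on $\overline G_{A/B}$. Thus $(D'+\beta)^k$ is a positive multiple of the class of a general fibre. Applying \eqref{eq:positive} to $W'$, we get
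\[
(D+\beta)^{k+\nu'}\omega^{m-k-\nu'}\geq(D'+\beta)^kD^{\nu'}\omega^{m-k-\nu'}>0 .
\]
Lemma \ref{lemma:hodge} now gives $k+\nu'\leq\nu$.
\end{proof}

The fibres of $t:G\to\mc^g$ are the cosets of the maximal compact subgroup of $G$. A rotund variety meets all of them.

\begin{myprop}
\label{prop:compact}
If $W$ is rotund, then $t(W)=\mc^g$.
\end{myprop}

\begin{proof}
Let $\mu$ be a compactly supported form of top degree on $\mc^g$ with integral $1$. Since $t$ is proper, Stokes' theorem shows that
\[
I=\int_W t^*\mu\wedge\omega^{m-g}
\]
does not depend on $\mu$. By rescaling $\mu$, we may replace $W$ by $\lambda W$ without changing $I$. Letting $\lambda\to0$ shows that $I$ is the degree of a general fibre of $W_0\to\mc^g$, which is positive by Theorem \ref{thm:cone}. Hence the closed set $t(W)$ meets the support of every $\mu$.
\end{proof}

\section{The lattice points of the cone}
We can now prove a more precise form of Theorem \ref{thm:null}. As in \cite{BM} and \cite{AKM}, the solutions are attached to large lattice points.

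\begin{mytheo}
\label{thm:moving}
Let $V\subset\mc^g\times G$ be an irreducible subvariety. Suppose that for every abelian subvariety $B$, the image of $V$ in $\mc^g\times G_{A/B}$ has dimension at least $g+\dim A/B$. Let $V'\subsetneq V$ be Zariski closed. Then there is a nonzero polynomial $P$ with the following property. If $\gamma\in\Lambda$ and $P(\gamma,\bar\gamma)\neq0$, then for some $z_0\in\mc^g$ and all large integers $N$ there are points
\begin{equation}
z_N=N\gamma+z_0+o(1)\qquad\text{with}\qquad\big(z_N,e(z_N)\big)\in V\setminus V' .
\end{equation}
\end{mytheo}

Theorem \ref{thm:null} is the case $V=\mc^g\times W$. When $A$ is a product of elliptic curves, Theorem \ref{thm:moving} concerns polynomial equations in the $z_j$, $\wp_j(z_j)$, $\wp_j'(z_j)$ and $\zeta_j(z_j)$.

\begin{proof}
Write $x$ for the coordinate on the factor $\mc^g$. The automorphism $(x,w)\mapsto(x,w-[0,\phi x])$ preserves the hypothesis, so we may assume that $\phi=0$.

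For very general $x$, the fibre of $V$ over $x$ is nonempty and its components are rotund. By Proposition \ref{prop:compact}, the map $(x,t):V\to\mc^{2g}$ has dense image. Let $\mathcal V\subset\mc^g\times\mathcal E$ be the closure of the set of $(\lambda x,\lambda w)$ with $(x,w)\in V$ and $\lambda\neq0$. Let $V_0$ be its intersection with $\lambda=0$, and define $\mathcal V'$ and $V_0'$ in the same way from $V'$. The map $(x,t,\lambda):\mathcal V\to\mc^{2g+1}$ is proper with dense image, so it is onto. Therefore the algebraic map
\[
(x,y):V_0\to\mc^{2g}
\]
is onto.

Put $m=\dim V$. Then $V_0$ has pure dimension $m$, while $\dim V_0'<m$. Outside a hypersurface of $\mc^{2g}$, the fibres of $V_0$ have dimension $m-2g$ and are not contained in $V_0'$. We choose $P$ so that $P(\gamma,\bar\gamma)\neq0$ when $(\gamma,-\bar\gamma)$ lies outside this hypersurface, and only then. Such $\gamma$ exist, since the points $(\gamma,\bar\gamma)$ form a copy of $\mz^{2g}$ in $\mc^{2g}$.

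Fix such a $\gamma$, and take $p\in V_0\setminus V_0'$ with coordinates $(x,z,y,\lambda)=(\gamma,z_0,-\bar\gamma,0)$. Near $p$ we have the holomorphic map
\[
(x-\lambda z,\;y,\;\lambda):\mathcal V\to\mc^{2g+1}.
\]
Its fibre through $p$ has dimension $m-2g=\dim\mathcal V-(2g+1)$, so the map is open at $p$ by Remmert's open mapping theorem. Thus for large $N$ it takes the value $(\gamma,-\bar\gamma,1/N)$ at a point of $\mathcal V\setminus\mathcal V'$, and these points may be chosen to tend to $p$. Multiplying such a point by $N$ gives the point
\[
\big(N\gamma+z,\;[z,-N\bar\gamma]\big)=\big(N\gamma+z,\;e(N\gamma+z)\big)
\]
of $V\setminus V'$, where $z\to z_0$.
\end{proof}

\section{The definable sets}
Let $\mathcal A$ be a countable set of abelian varieties, not all zero, which is closed up to isomorphism under products, subvarieties and quotients. We call a choice of complements $\mathfrak h_A$, for $A\in\mathcal A$, \emph{compatible} if the maps $e:\Lie A\to G_A$ commute with all homomorphisms. The choice $\phi=0$ is always compatible. We regard each $\Gamma_A$ as a relation on $\mc$ by means of finitely many affine charts of $G_A$.

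\begin{mytheo}
\label{thm:qm2}
For compatible complements, the structure $(\mc,+,\cdot,(\Gamma_A)_{A\in\mathcal A})$ is quasiminimal.
\end{mytheo}

The deduction from Theorem \ref{thm:null} follows the predimension method of Zilber \cite{Z2} and Bays and Kirby \cite{BK}. Their setting does not include the groups $G_A$, so we give the details.

Fix a countable field of definition for all the $A$, $G_A$, $\mathfrak h_A$, the charts and the homomorphisms. Call a countable algebraically closed field $K\subset\mc$ containing it \emph{closed} if the following holds. Whenever $S\subset G_A$ is a subvariety defined over $K$ and $X$ is an irreducible component of the analytic set $e^{-1}(S)$, the Zariski closure of $e(X)$ is defined over $K$. There are only countably many such $X$, so every countable set lies in a closed field. Fix a closed field $K$.

By a \emph{point} we now mean an element $a\in\Lie A$ with $A\in\mathcal A$. Let $S(a)$ be the smallest $K$-subvariety containing $e(a)$, and let $K_a$ be the field generated over $K$ by all the $e(a/N)$. We call $a$ \emph{constant} if $K_a=K$. There is a smallest abelian subvariety $B(a)$ modulo which $a$ is constant, and we call $a$ \emph{free} if $B(a)=A$. Put
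\begin{equation}
\delta(a)=\td(K_a/K)-\dim B(a)=\dim S(a)-\dim B(a).
\end{equation}
We call $a$ \emph{strong} if $\delta(a,a')\geq\delta(a)$ for every point $a'$.

\begin{mylemma}
\label{lemma:free}
Let $a\in\Lie A$ be free and let $a'\in\Lie A'$. Then
\[
a'=f(a)+a''+k,
\]
where $f\in\operatorname{Hom}(A,A')\otimes\mq$, the point $k$ is constant, $a''\in\Lie A''$ for an abelian subvariety $A''\subset A'$, and $(a,a'')$ is free. The points $(a,a')$ and $(a,a'')$ have the same field and the same value of $\delta$.
\end{mylemma}

\begin{proof}
The variety $B=B(a,a')$ maps onto $A$. Let $A''$ be the identity component of the kernel. By Poincar\'e reducibility, $\Lie B$ is the direct sum of $\Lie A''$ and the graph of some $f$. Moreover $A''$ has a complement $A'''$ in $A'$ up to isogeny. This gives the decomposition, with $k\in\Lie A'''$. The point $k$ is constant because $A'''\to(A\times A')/B$ is an isogeny. Thus $(a,a')$ is a constant plus the image of $(a,a'')$ under a quasi-isogeny $A\times A''\to B$, and the other assertions follow.
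\end{proof}

The next lemma is a case of Ax's theorem \cite{Ax}. We include the usual short proof, since we need the transversality that it provides.

\begin{mylemma}
\label{lemma:ax}
Let $a\in\Lie A$ be free, and put $S=S(a)$. Then $\pi(S)$ lies in no coset of a proper abelian subvariety. There is a dense open $S^\circ\subset S$, defined over $K$, such that at every point of $e^{-1}(S^\circ)$ the germ of $e^{-1}(S)$ is smooth of dimension $\delta(a)$ and lies in no affine hyperplane.
\end{mylemma}

\begin{proof}
Let $X$ be a component of $e^{-1}(S)$ through $a$. As $K$ is closed, $e(X)$ is Zariski dense in $S$. Let $H$ be the algebraic group generated by $S-S$, and let $B=\pi(H)$. Then $X\subset a+\Lie B$, so $S$ maps to a point of $G_{A/B}$. Hence $B=A$. Now $G/H$ is a vector group, so $H=G$. In particular, no nonzero invariant $1$-form vanishes on $S$.

Let $L$ be the span of $X-a$, regarded as a subspace of $\mathfrak h_A$. Let $\alpha_1,\dots,\alpha_r$ be a basis of the invariant forms that kill $L$, so that $r=2g-\dim L$. We claim that they are independent over $\mc(S)$. Otherwise take a shortest relation $\sum f_i\alpha_i=0$ on $S$, with one coefficient equal to $1$. If a rational vector field $\xi$ on $S$ is killed by all the $\alpha_i$, then the Lie derivative gives the shorter relation $\sum\xi(f_i)\alpha_i=0$. So $\xi(f_i)=0$. On a dense open set these fields span the common kernel of the $\alpha_i$, which contains the tangent spaces of $e(X)$. The $f_i$ are therefore constant on $e(X)$, and hence on $S$. This contradicts the first paragraph.

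The claim gives $\dim X\leq\dim S-2g+\dim L$. On the other hand, $\dim X\geq\dim S-g$ by the dimension theorem. Hence $L=\mathfrak h_A$, and $S$ is generically transverse to the cosets of $\Gamma_A$.

Take a smooth affine open subset of $S$ over $K$ on which transversality holds and the common kernel has a frame $\xi_1,\dots,\xi_{\delta(a)}$ defined over $K$. Regard the $\xi_j$ also as regular maps to $\mathfrak h_A$. The germ of $e^{-1}(S)$ over a point of this set is smooth. It lies in no affine hyperplane exactly when the $\xi_j$ and their iterated derivatives along the $\xi_i$ span $\mathfrak h_A$ at that point. This is an open condition defined over $K$, and it holds at $e(a)$.
\end{proof}

Combining this with Lemma \ref{lemma:free} for $A=0$, we see that every point $a$ lies on an analytic germ
\begin{equation}
\label{eq:germ}
X\subset e^{-1}(S(a))\quad\text{of dimension }\delta(a),\quad\text{with affine span }a+\Lie B(a).
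\end{equation}
In particular, $\delta(a)\geq1$ unless $a$ is constant.

We also need a Kummer-theoretic fact of the kind studied in \cite{BGH}.

\begin{mylemma}
\label{lemma:kummer}
Let $S\subset G$ be irreducible, and suppose $\pi(S)$ lies in no coset of a proper abelian subvariety. Then there is an $N$ such that, for each component $S_1$ of $[N]^{-1}S$, all the varieties $[M]^{-1}S_1$ are irreducible.
\end{mylemma}

\begin{proof}
The Albanese variety of a smooth projective model of $S$ maps onto $A$. So the image of the fundamental group of the smooth locus of $S$ in $\pi_1(G)=\Lambda$ contains $N\Lambda$ for some $N$. The fundamental group of the smooth locus of $S_1$ then maps onto $\pi_1(G)$. Its preimage in any connected cover of $G$ is therefore connected.
\end{proof}

Call $a,b\in\Lie A$ \emph{matched} if both are free and strong, and $S(a/N)=S(b/N)$ for all $N$. There is then a $K$-isomorphism
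\begin{equation}
\label{eq:sigma}
\sigma:K_a\to K_b,\qquad e(a/N)\mapsto e(b/N).
\end{equation}
It preserves all the relations $\Gamma_{A'}$. Indeed, suppose $e(a')$ is rational over $K_a$. In the notation of Lemma \ref{lemma:free} we have $\delta(a,a')=\delta(a)-\dim A''$, so $A''=0$ since $a$ is strong. Hence $a'=f(a)+k$ and $\sigma(e(a'))=e(f(b)+k)$. The same argument applies to $\sigma^{-1}$.

We extend these isomorphisms in two ways. The first uses the Nullstellensatz.

\begin{mylemma}
\label{lemma:algebraic}
Suppose that $a$ and $b$ are matched, that $(a,a')$ is free, and that $\delta(a,a')=\delta(a)$. Then $(a,a')$ is matched with $(b,b')$ for some $b'$.
\end{mylemma}

\begin{proof}
Let $a'\in\Lie A'$ and put $T=S(a,a')$. Dividing all points by the integer from Lemma \ref{lemma:kummer}, we may assume that every $[M]^{-1}T$ is irreducible.

If $a_1$ is the image of $a'$ modulo $B\subset A'$, then
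\[
\td(K_{(a,a_1)}/K_a)=\delta(a,a_1)-\delta(a)+\dim A'/B\geq\dim A'/B .
\]
Thus the components of the fibre of $T$ over $e(a)$ are rotund, and they meet $T^\circ$. The same holds over $e(b)$, which is conjugate to $e(a)$ over $K$. By Theorem \ref{thm:null}, there is a $b'$ with $e(b,b')\in T^\circ$.

The germ \eqref{eq:germ} attached to $(b,b')$ lies in $e^{-1}(T)$. Its dimension is $\delta(b,b')\geq\delta(b)=\delta(a,a')$. By Lemma \ref{lemma:ax}, it is the whole germ of $e^{-1}(T)$ and lies in no affine hyperplane. Hence $(b,b')$ is free and $\delta(b,b')=\delta(a,a')$. It follows that $S(b,b')=T$, and then both $(a,a')/M$ and $(b,b')/M$ have the locus $[M]^{-1}T$. Finally, both points are strong, because they extend strong points without changing $\delta$.
\end{proof}

For the second way, fix a nonzero simple $A_0\in\mathcal A$ and an irreducible curve $C\subset A_0$ over $K$. Applying Lemma \ref{lemma:kummer} to $\pi^{-1}(C)$, we may assume that every $[M]^{-1}C$ is irreducible. Fix a nonconstant $u\in K(C)$. A \emph{lift} of $c\in\mc\setminus K$ is a point $a'\in\Lie A_0$ whose image in $A_0$ is a point of $C$ at which $u=c$. Lifts exist, and $c\in K_{a'}$. If $a$ is free and strong, we say that the lift is \emph{generic over $a$} when $(a,a')$ is strong and $\delta(a,a')=\delta(a)+1$.

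\begin{mylemma}
\label{lemma:generic}
Let $a$ be free and strong, and let $a'$ be a lift of $c$.
\begin{enumerate}
\item[(i)] If $a'$ is generic over $a$, then $(a,a')$ is free, and for all $M$,
\[
S\big((a,a')/M\big)=S(a/M)\times\pi^{-1}\big([M]^{-1}C\big).
\]
\item[(ii)] Otherwise $c\in K_{(a,a'')}$ for some free $(a,a'')$ with $\delta(a,a'')=\delta(a)$.
\item[(iii)] If $c$ lies outside some closed field $K'\supset K_a$, then $a'$ is generic over $a$.
\end{enumerate}
\end{mylemma}

\begin{proof}
If $(a,a')$ is not free, then Lemma \ref{lemma:free} and the simplicity of $A_0$ give $\delta(a,a')=\delta(a)$. If it is free, the inclusion $S(a,a')\subset S(a)\times\pi^{-1}(C)$ gives $\delta(a,a')\leq\delta(a)+1$. Part (i) follows by comparing dimensions. If $a'$ is not generic, then $\delta(a,a',a_1)=\delta(a)$ for some point $a_1$, and Lemma \ref{lemma:free} gives (ii).

For (iii), suppose that $a''$ is as in (ii). Let $B$ be the smallest abelian subvariety modulo which $a''$ is constant over $K'$. It is nonzero since $c\notin K'$. If $a_2$ is the image of $a''$ modulo $B$, then $K_{(a,a_2)}\subset K'$, so
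\[
\td\big(K'(e(a''))/K'\big)\leq\delta(a,a'')-\delta(a,a_2)+\dim B\leq\dim B .
\]
This contradicts \eqref{eq:germ}, applied over the closed field $K'$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:qm2} and \ref{thm:qm}]
We start with Theorem \ref{thm:qm2}. Given a definable subset of $\mc$, choose $K$ to contain its parameters.

Any isomorphism \eqref{eq:sigma} extends to another one whose domain contains a prescribed $c\notin K$. If a lift of $c$ is not generic over $a$, this follows from Lemmas \ref{lemma:generic}(ii) and \ref{lemma:algebraic}. If it is generic, choose a lift that is generic over $b$, using Lemma \ref{lemma:generic}(iii). The two extended points are matched by Lemma \ref{lemma:generic}(i). By symmetry, the maps \eqref{eq:sigma} form a back-and-forth system, so they preserve all formulas with parameters in $K$.

The point $0$ of the zero abelian variety is strong by \eqref{eq:germ}. Let $c,c'\notin K$. By Lemma \ref{lemma:generic} with $K'=K$, their lifts are generic over $0$ and are matched. The resulting isomorphism sends $c$ to $c'$. Hence the definable set either contains $\mc\setminus K$ or is disjoint from it.

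We turn to Theorem \ref{thm:qm}. The periods of $\theta$ extend to a linear form $\ell(z,y)$ on $\mc^{2g}=\Lie G_J$. If $\ell=0$ the integral is a rational function, so assume $\ell\neq0$. We claim that there are compatible complements with $\mathfrak h_J\subset\ker\ell$. In case (i), $\ell$ depends only on $y$, and we take $\phi=0$. In case (ii), $\ell(0,y)$ is not identically zero, so $\ker\ell$ contains a complement $\mathfrak h_J$. Let $\mathcal A$ consist of the abelian varieties isogenous to powers of $J$, and transport $\mathfrak h_J^n$ by isogenies. These complements are well defined and compatible, because homomorphisms between powers of $J$ are given by integer matrices.

Regard $\ell$ as a multivalued function on $G_J$. Its values at $w$ are the numbers $\ell(0,y)$ for which $w-[0,y]\in\Gamma_J$, so its graph is definable. Since $\pi$ has a rational section, the Abel--Jacobi map lifts to a rational map from the curve to $G_J$. The pullback of $d\ell$ has no residues and has the same periods as $\theta$. The two differentials therefore differ by the differential of a rational function. Thus the graph of $\int\theta$ is definable in the structure of Theorem \ref{thm:qm2}, apart from finitely many fibres. Those fibres are cosets of the period group, which is the set of values of $\ell$ at $0$, so they are definable as well.
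\end{proof}

\end{document}
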